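# On the Fundamental Limits of Decentralized Device-to-Device Private Caching under Arbitrary Cache Placement

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Device-to-Device (D2D) coded caching, users that each store $M$ of $N$ files serve one another without a server. Wan, Sun, Ji, Tuninetti and Caire showed that this can be done while hiding the users' demands. They left two questions open: converse bounds for arbitrary cache placement, and decentralized placement. This paper addresses the two together. A placement is called decentralized if it ignores who will be active and supports every active set whose total memory is at least $N$.

The main result is that, with $K$ active users, the optimal load over all codes, linear or not, is
$$(1+o(1))\,\frac{N}{M+1}$$
whenever $N/M\to\infty$ and $KM/N\to\infty$. The same expression holds with and without demand privacy against colluding users. Earlier converse bounds for arbitrary codes leave a gap of a factor of about $2$ in this regime when $M$ is large. For a fixed cache fraction $\mu$, with many files and many users, the optimal load is shown to be exactly $(1-\mu)/\mu$ when $1/\mu$ is an integer or $\mu\ge 1/2$.

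The converse uses the fact that a network with no server must keep the library in nearly independent caches. The two achievable schemes build each multicast message from the transmissions of several users.

## I. Introduction

Coded caching, introduced by Maddah-Ali and Niesen (MAN) [1], uses local memory to make one transmission useful to many users. Its central question is the smallest load that any code can achieve. When the multicasting gain is large and the caches are small, the known answers hold either up to a constant factor or within a restricted class of codes. This paper gives an answer that is tight to first order, with no restriction on the code, for decentralized D2D networks.

### A. Brief review of coded caching models

Table I summarizes the guarantees most relevant here.

**Table I.** Multiplicative gaps between achievable and converse bounds.

| Model | Class of codes | Gap |
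|---|---|---|
| Shared link [4] | arbitrary | about $2$ |
| D2D [6] | arbitrary | $4$ |
| Private D2D [10], except small memory with $N>K$ | arbitrary | $6$ or $12$ |
| Private D2D with collusion [10] | uncoded placement | $18$ |
| Decentralized D2D, with or without privacy, $K\gg N/M\gg1$ (this paper) | arbitrary | $1+o(1)$ |

*1) Shared-link networks.* The MAN load tends to $N/M-1$ as the number of users grows. The optimal load under uncoded placement was found in [2], [3]. For arbitrary placement, the converse of Yu, Maddah-Ali and Avestimehr [4] is tight in several regimes, including large libraries with caches that hold at least half of the library. For $K\gg N/M\gg1$ and $M\gg1$ it gives about $N/(2M)$.

*2) D2D networks.* Ji, Caire and Molisch [5] achieved the load $N/M-1$ without a server when $KM/N$ is an integer, using a placement designed for the $K$ users. Yapar et al. [6] found the optimal load under uncoded placement and one-shot delivery.

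*3) Privacy constraints.* Demand privacy was formulated in [7]. It can be obtained with virtual users and secret cyclic shifts [7], [8], or by caching a random linear combination of the files as a key [9]. In a D2D network the transmitters are among the parties from whom the demands must be hidden. This problem was introduced and solved to within constant factors in [10], which is the starting point of the present work.

*4) Unknown active users.* Decentralized shared-link caching was introduced in [11] and combined with Maximum Distance Separable (MDS) codes in [12]. An order-optimal random D2D placement with an outer MDS code appears in [5]. In the hotplug model [13]–[15], a known number of users out of a larger population is active, and MDS or related codes compensate for not knowing which ones. That model has a server.

### B. New decentralized D2D networks

A server can supply whatever the active users have not cached. A D2D network has no such fallback, so $K$ users can operate only if $KM\ge N$. We ask for a placement under which this necessary condition is also sufficient: every set of at least $\lceil N/M\rceil$ users must be able to serve all demands.

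This requirement makes the caches of any $\lceil N/M\rceil$ users nearly independent, which is what allows a tight converse. It also obstructs the usual delivery. A user that shares almost nothing with any other user cannot form a multicast message alone.

### C. Contributions

**a) Achievable schemes.**

- (a.1) Scheme I (Theorem 1) is private and approaches the load $N/(M+1)$, with no extra memory for privacy keys.
- (a.2) Scheme II (Theorem 2) uses one placement for all numbers of active users. Its load tends to the centralized load $N/M-1$ of [5], and privacy costs less than one file of memory.

**b) New converse** (Theorem 3). We give an explicit lower bound for arbitrary placement and delivery. It holds without the privacy constraint.

**c) Optimality.**

- (c.1) For $K\gg N/M\gg1$, the optimal load is $N/(M+1)$ to first order (Theorem 4).
- (c.2) For a fixed cache fraction $\mu$ that is the reciprocal of an integer or is at least $1/2$, the limiting optimal load is $(1-\mu)/\mu$ (Theorem 5).

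**Remark 1 (What is not proved).** The converse relies on the decentralization requirement. It does not close the factor-$2$ gap for centralized placement. Within the present model, a gap remains when $KM/N$ is bounded, and at fixed $\mu<1/2$ when $1/\mu$ is not an integer. Both schemes need very large files. □

### D. Paper organization

Section II defines the model and Section III states the results. Sections IV and V prove the achievable and converse bounds. Section VI concludes, and the Appendices derive the optimality results.

### E. Notation convention

We write $[a]=\{1,\dots,a\}$, $\mathbb Z_a$ for the integers modulo $a$, and $Z_{\mathcal S}=(Z_k:k\in\mathcal S)$. For a vector $\omega$, the vector $\omega^{i\to x}$ is obtained by replacing coordinate $i$ with $x$. Polynomials have coefficients that are vectors over a field $\mathbb F_q$, with $q$ a power of $2$. Evaluation and interpolation act on each coordinate of these vectors.

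## II. System Model

The library $F=(F_1,\dots,F_N)$ consists of $N\ge2$ independent files of $B$ uniform bits each. There is a population of $Q$ users, where $Q$ is arbitrary and none of the bounds depends on it. Each user has a cache of size $M\in(0,N)$ and an error-free broadcast link to the others.

**Placement phase.** User $k\in[Q]$ draws local randomness $P_k$, independently of the library and of the other users. It stores a function $Z_k$ of $(F,P_k)$.

**Delivery phase.** A set $\mathcal K\subseteq[Q]$ of $K$ users becomes active and is known to its members. User $k\in\mathcal K$ demands the file $F_{d_k}$. As in [10], delivery has two steps.

- Step 1: user $k$ broadcasts a query $\ell_k$, which is a function of $(Z_k,P_k,d_k,\mathcal K)$.
- Step 2: user $k$ broadcasts $X_k$, which is a function of $(Z_k,P_k,\ell_{\mathcal K},\mathcal K)$.

The lengths of $P_k$ and $\ell_k$ do not grow with $B$. For every demand vector we require
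$$H(F_{d_k}\mid Z_k,P_k,\ell_{\mathcal K},X_{\mathcal K})=0,\qquad k\in\mathcal K. \tag{1}$$

The memory constraint is $\limsup_{B\to\infty}H(Z_k)/B\le M$. The *load* $R_K$ is the largest value of $\limsup_{B\to\infty}\sum_{k\in\mathcal K}H(X_k)/B$ over all active sets of size $K$ and all demand vectors. None of the functions above has to be linear.

**Privacy against colluding users.** A scheme is *private* if, for every $\mathcal S\subseteq[Q]$ and every distribution of the demands that is independent of $(F,P_{[Q]})$,
$$I\big(d_{\mathcal K\setminus\mathcal S}\,;\,F,P_{\mathcal S},\ell_{\mathcal K},X_{\mathcal K}\,\big|\,d_{\mathcal K\cap\mathcal S}\big)=0. \tag{2}$$
This is stronger than the collusion constraint of [10], since the coalition is also given the library.

**Decentralized placement.** A scheme has *threshold* $n$ if its single placement comes with a delivery for every active set of at least $n$ users. It is *decentralized* if it has threshold $\lceil N/M\rceil$, the smallest value possible.

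For $\lceil N/M\rceil\le K\le Q$, let $R^\star_K$ be the infimum of $R_K$ over decentralized schemes. Let $R^\star_{K,\mathrm p}$ be the same infimum over private decentralized schemes. Then $R^\star_K\le R^\star_{K,\mathrm p}$.

**Remark 2 (Coded placement is necessary).** Under uncoded placement with threshold $n$, each bit must be cached by at least $Q-n+1$ users. Hence $M\ge N(1-(n-1)/Q)$, which is almost the whole library when the population is large. □

## III. Main Results

### A. Achievable schemes

**Theorem 1 (Scheme I).** Let $2\le n\le Q$ and $b\ge2$ be integers. There is a private scheme with memory $N/n$ and threshold $n$ such that
$$R_K\le\frac{N}{1+\left(1-\frac1b\right)\frac Nn}\qquad\text{for all }K\ge bn, \tag{3}$$
and $R_K\le N$ for $n\le K<bn$. □

**Theorem 2 (Scheme II).** Let $\mu\in(0,1)$ be rational, with $n=\lceil1/\mu\rceil\le Q$. There is a private scheme with memory $\mu N+1-\mu$ and threshold $n$ such that
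$$R_K\le\min\left\{K(1-\mu),\ \frac{1-\mu}{\mu}\cdot\frac{K}{K-n}\right\}\qquad\text{for all }K\ge n. \tag{4}$$
The second term is read as $+\infty$ when $K=n$. Without privacy, memory $\mu N$ suffices. □

For $\mu=1/n$, the load in (4) never exceeds $2(n-1)$, and it tends to $n-1$ as $K$ grows.

### B. New converse bound for arbitrary placement

**Theorem 3 (Converse).** Consider any scheme, private or not, with memory $M$ and threshold $n$. Let $u$ and $L$ be positive integers with $u\le n$, $Ln\le K$ and $Lu\le N$. Put $a=\lfloor n/u\rfloor$ and $T=\lfloor N/(Lu)\rfloor$. Then
$$R_K\ \ge\ \frac{(a-1)u-(nM-N)/T}{1+(a-1)/L}. \tag{5}$$
In particular, if $M=N/n$ and $K\ge nN$, then
$$R_K\ge\frac{(n-1)N}{N+n-1}. \tag{6}$$
□

### C. Optimality results

**Theorem 4 (Small caches).** Let $n=\lceil N/M\rceil$ and $0<\varepsilon\le1/7$. If $n\ge\varepsilon^{-2}$ and $K\ge2n/\varepsilon^2$, then
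$$(1-7\varepsilon)\,\frac{N}{M+1}\ \le\ R^\star_K\ \le\ R^\star_{K,\mathrm p}\ \le\ (1+2\varepsilon)\,\frac{N}{M+1}. \tag{7}$$
One placement attains the upper bound for all such $K$. □

Taking $\varepsilon=\max\{n^{-1/2},(2n/K)^{1/2}\}$ gives the following consequence.

**Corollary 1.** Along any sequence of systems with $N/M\to\infty$ and $KM/N\to\infty$, both $R^\star_K$ and $R^\star_{K,\mathrm p}$ equal $(1+o(1))N/(M+1)$. In particular, for every fixed real $M>0$, the optimal load divided by $N$ tends to $1/(M+1)$ as $N\to\infty$ and $K/N\to\infty$. □

**Theorem 5 (Large libraries).** Fix a rational $\mu\in(0,1)$ and a constant $y\ge1$, and let $M=\mu N+y$. Define
$$\underline R=\liminf_{K\to\infty}\liminf_{N\to\infty}R^\star_K,\qquad \overline R=\limsup_{K\to\infty}\limsup_{N\to\infty}R^\star_{K,\mathrm p}.$$
If $1/\mu$ is an integer or $\mu\ge1/2$, then
$$\underline R=\overline R=\frac{1-\mu}{\mu}. \tag{8}$$
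For every other $\mu$, we have $(1-7\sqrt\mu)/\mu\le\underline R\le\overline R\le(1-\mu)/\mu$. □

The lower bound in (8) for $\mu\ge1/2$ is taken from [4]. The lower bounds for $\mu=1/3,1/4,\dots$ come from Theorem 3.

**Remark 3 (Cost of privacy and of D2D delivery).** The proof of Theorem 3 uses only that every $n$ caches determine the library. It therefore also applies when a server does the transmitting. In the regimes of Corollary 1 and (8), neither nonlinear coding, nor dropping privacy, nor adding a server to such a placement reduces the load to first order. □

### D. Numerical evaluations

Table II compares the converse with private Scheme I, using $b=K/n$. Lower bounds are rounded down and upper bounds are rounded up. In the first two rows, the bound of [4, Theorem 2] is about $50$.

**Table II.** Bounds on the optimal load.

| $N$ | $M$ | $K$ | $(u,L)$ | Converse (5) | Scheme I (3) |
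|---|---|---|---|---|---|
| $10^4$ | $100$ | $10^4$ | $(10,100)$ | $82.5$ | $100.0$ |
| $10^4$ | $100$ | $10^6$ | $(1,10^4)$ | $98.0$ | $99.1$ |
| $10^3$ | $2$ | $5\cdot10^5$ | $(1,10^3)$ | $332.8$ | $333.6$ |

## IV. Achievable Schemes

In both schemes, the field and the number of subfiles are independent of $B$. Padding the files to a suitable length therefore costs nothing in the limit. Both privacy proofs use the following observation.

**Lemma 1.** Suppose that each query $\ell_k$ is a function of $(P_k,d_k)$ that is uniformly distributed for every fixed $d_k$. Suppose also that $X_{\mathcal K}$ is a function of $(F,\ell_{\mathcal K})$. Then (2) holds.

*Proof.* The $P_k$ are independent. Given the demands, the law of $(F,P_{\mathcal S},\ell_{\mathcal K\setminus\mathcal S})$ therefore does not depend on them. The remaining queries and all transmissions are functions of this tuple and of $d_{\mathcal K\cap\mathcal S}$. ∎

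### A. Example of Scheme I

Suppose that only two query vectors, $\delta$ and $\delta'$, can occur, and that each causes a fixed part of the library to be broadcast uncoded. Let the symbol $x$ be broadcast in both cases. Let $v$ be a symbol that the user needs under $\delta$ and that is broadcast under $\delta'$. Let $v'$ play the opposite role. The single cached symbol
$$x+\lambda(v+v'),\qquad\lambda\ne0,$$
then yields $v$ under $\delta$ and $v'$ under $\delta'$.

The sum $v+v'$ is a MAN multicast message stored in a cache. To the best of my knowledge, exchanging the roles of cache and broadcast in this way goes back to the shared-link private scheme of Lu, Liu and Kang [16]. The term $x$ is added here to obtain the threshold. The symbols $x$ form an MDS code, and a generic $\lambda$ preserves the MDS property.

### B. Proof of Theorem 1: Description of Scheme I

Index the files by $\mathbb Z_N$, and let $\mathcal D=\mathbb Z_N^Q$ be the set of query vectors. Define the disjoint sets
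$$\mathcal A_0=\{0,\dots,bn-1\},\qquad \mathcal A_1=\mathbb Z_N\times[b-1].$$
Let $\Omega=(\mathcal A_0\cup\mathcal A_1)^{\mathcal D}$. A *position* $\omega\in\Omega$ has one coordinate $\omega_\delta$ for each $\delta\in\mathcal D$.

*File partitioning.* Split file $j$ into equal subfiles $F_{j,\omega}$, $\omega\in\Omega$. Regard each subfile as a polynomial of degree less than $bn$, and write $\mathrm{coef}_i$ for its coefficient of degree $i$. Choose distinct points $\alpha_{k,c}\in\mathbb F_q$ for $k\in[Q]$ and $0\le c<b$.

*Placement phase.* User $k$ draws $P_k=s_k$ uniformly from $\mathbb Z_N$. For every $j$ and $\omega$ it stores
$$Y_{k,0}[j,\omega]=F_{j,\omega}(\alpha_{k,0})$$
and, for each $c\in[b-1]$,
$$Y_{k,c}[j,\omega]=F_{j,\omega}(\alpha_{k,c})+\lambda\sum_{\delta:\ \omega_\delta\in\mathcal A_0}\mathrm{coef}_{\omega_\delta}\!\left(F_{\delta_k-s_k,\ \omega^{\delta\to(j,c)}}\right). \tag{9}$$
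This is $b$ symbols for every $bn$ library symbols, so the memory is $N/n$.

*Choice of $\lambda$.* Fix a set $\mathcal S$ of $n$ users and their shifts $s_{\mathcal S}$. The map from the library to $Z_{\mathcal S}$ is given by a square matrix of order $\kappa=Nbn|\Omega|$, whose entries are affine in $\lambda$.

At $\lambda=0$ this map evaluates each polynomial at $bn$ distinct points, so it is invertible. Its determinant is thus a nonzero polynomial in $\lambda$ of degree at most $\kappa$.

There are $\binom QnN^n$ choices of $(\mathcal S,s_{\mathcal S})$. Take $q>Qb+\binom QnN^n\kappa$, and choose a nonzero $\lambda$ that is a root of none of these determinants. Then any $n$ caches, together with their shifts, determine the library.

*Delivery phase for $n\le K<bn$.* Each active user sends $\ell_k=s_k$. Then $n$ of them broadcast their whole caches. The load is $N$, and every user recovers every file.

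*Delivery phase for $K\ge bn$.* User $k\in\mathcal K$ sends $\ell_k=d_k+s_k$. Let $\delta\in\mathcal D$ have $\delta_k=\ell_k$ for $k\in\mathcal K$ and $\delta_k=0$ otherwise.

Each of the first $bn$ active users, say user $l$, broadcasts $Y_{l,0}[j,\omega]$ for all $j$ and all $\omega$ with $\omega_\delta\in\mathcal A_0$. By interpolation, every active user obtains
$$\mathcal U_\delta=\big(F_{j,\omega}:\ j\in\mathbb Z_N,\ \omega_\delta\in\mathcal A_0\big).$$

*Decodability.* User $k$ still needs the subfiles $F_{d_k,\omega'}$ with $\omega'_\delta\in\mathcal A_1$. Fix such a position and write $\omega'_\delta=(j,c)$. For $i\in\mathcal A_0$, let $\omega=(\omega')^{\delta\to i}$, and consider the cached symbol $Y_{k,c}[j,\omega]$ in (9).

- Its first term is known from $\mathcal U_\delta$, because $\omega_\delta=i\in\mathcal A_0$.
- A summand indexed by $\delta'\ne\delta$ involves a position whose $\delta$-coordinate is still $i$. It is also known from $\mathcal U_\delta$.
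- The summand indexed by $\delta$ is $\mathrm{coef}_i(F_{d_k,\omega'})$, because $\delta_k-s_k=d_k$.

Since $\lambda\neq0$, the user recovers this coefficient. Letting $i$ range over $\mathcal A_0$ gives the whole subfile.

*Privacy.* In both delivery modes the queries are uniform for fixed demands, and the transmissions are functions of the library and the queries. Lemma 1 applies.

*Performance.* For $K\ge bn$, the transmissions have the same total length as $\mathcal U_\delta$. The load is
$$N\,\frac{|\mathcal A_0|}{|\mathcal A_0|+|\mathcal A_1|}=\frac{Nbn}{bn+N(b-1)},$$
which equals the right side of (3). ∎

### C. Example of Scheme II

Let $\mu=1/2$, and ignore privacy. Split each file into polynomials $F_{j,\omega}$ of degree at most one, indexed by $\omega\in\mathbb Z_2^Q$. User $k$ owns two points $\alpha_{k,0}$ and $\alpha_{k,1}$, and stores $F_{j,\omega}(\alpha_{k,\omega_k})$.

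With $e_k$ the $k$-th unit vector, consider the polynomial
$$V_\omega=F_{d_1,\omega+e_1}+F_{d_2,\omega+e_2}.$$
No single user knows $V_\omega$. However, neither shift changes the third or fourth coordinate of $\omega$. So users 3 and 4 can send $V_\omega(\alpha_{3,\omega_3})$ and $V_\omega(\alpha_{4,\omega_4})$, and these two values determine $V_\omega$.

User 1 evaluates $V_\omega$ at $\alpha_{1,\omega_1}$ and cancels the second term. It obtains the one evaluation of $F_{d_1,\omega+e_1}$ that it lacks. User 2 does likewise. More receivers can be added to the sum without increasing the load.

Giving each participant its own coordinate is an idea familiar from interference alignment [17] and zigzag codes [18]. The privacy keys used below are those of [9].

### D. Proof of Theorem 2: Description of Scheme II

Write $\mu=g/m$ with integers $0<g<m$, so that $ng\ge m$. For $\tau\in\mathbb Z_m$, let $\mathcal I_\tau=\{\tau,\dots,\tau+g-1\}\subset\mathbb Z_m$.

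Take $q\ge\max\{Qm,m^2\}$ and choose distinct points $\alpha_{k,i}$ for $k\in[Q]$ and $i\in\mathbb Z_m$. Let $C$ be a Cauchy matrix with rows indexed by $\mathbb Z_m\times[m-g]$ and columns indexed by $\mathbb Z_m\times[g]$. Every square submatrix of $C$ is invertible.

*File partitioning.* Split file $j$ into polynomials $F_{j,\omega,v}$ of degree less than $m$, indexed by $\omega\in\mathbb Z_m^Q$ and $v\in[g]$. For $p\in\mathbb F_q^N$, write $p\cdot F=\sum_jp_jF_j$, with the same partition.

*Placement phase.* User $k$ draws $P_k=p_k$ uniformly from $\mathbb F_q^N$. For all $\omega$ and $v$ it stores
$$F_{j,\omega,v}(\alpha_{k,i})\quad\text{for all }j\text{ and all }i\in\mathcal I_{\omega_k}, \tag{10}$$
$$(p_k\cdot F)_{\omega,v}(\alpha_{k,i})\quad\text{for all }i\notin\mathcal I_{\omega_k}. \tag{11}$$
These take memory $\mu N$ and $1-\mu$, respectively. From (10) and (11), user $k$ knows $m$ evaluations of every polynomial of $p_k\cdot F$. It therefore knows $p_k\cdot F$.

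*Delivery phase.* User $k$ sends $\ell_k=p_k+e_{d_k}$. It suffices to deliver $G^k=\ell_k\cdot F$ to user $k$, because $F_{d_k}=G^k-p_k\cdot F$. By linearity, (10) gives each user $l$ the evaluations of every $G^k_{\omega,v}$ at the points $\alpha_{l,i}$ with $i\in\mathcal I_{\omega_l}$. There are two delivery modes.

*Unicast mode.* User $k$ knows $g$ evaluations of each polynomial of $G^k$. Any $n-1$ other active users hold $(n-1)g\ge m-g$ further evaluations, and they send $m-g$ of them. The total load is $K(1-\mu)$.

*Multicast mode, for $K>n$.* Arrange the active users on a circle and run $K$ rounds. In round $r$, the $n$ consecutive users starting at the $r$-th one are senders. The other $K-n$ users form the receiver set $\mathcal R_r$.

Each user is a receiver in exactly $K-n$ rounds. Cut every coefficient vector into $K-n$ equal segments. For each user $k$, assign the segments bijectively to the rounds in which $k$ is a receiver. Write $G^{k,r}$ for the segment of $G^k$ assigned to round $r$.

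For each $\omega\in\mathbb Z_m^Q$ and $w\in[m-g]$, define the polynomial
$$V_{r,\omega,w}=\sum_{k\in\mathcal R_r}\ \sum_{\tau\in\mathbb Z_m,\ v\in[g]}C_{(\omega_k,w),(\tau,v)}\;G^{k,r}_{\omega^{k\to\tau},\,v}. \tag{12}$$

A sender $l$ is not in $\mathcal R_r$, so every position in (12) has $l$-th coordinate $\omega_l$. Hence $l$ can evaluate $V_{r,\omega,w}$ at the $g$ points $\alpha_{l,i}$ with $i\in\mathcal I_{\omega_l}$. The senders broadcast $m$ of their $ng$ evaluations, and all users interpolate $V_{r,\omega,w}$.

*Decodability.* Fix $k\in\mathcal R_r$ and $i\in\mathbb Z_m$, and fix all coordinates of $\omega$ other than $\omega_k$.

Whenever $i\in\mathcal I_{\omega_k}$, user $k$ evaluates (12) at $\alpha_{k,i}$. It cancels the terms of the other receivers, whose positions have $k$-th coordinate $\omega_k$. It also cancels its own terms with $i\in\mathcal I_\tau$. What remains is
$$\sum_{\tau:\ i\notin\mathcal I_\tau}\ \sum_{v\in[g]}C_{(\omega_k,w),(\tau,v)}\;G^{k,r}_{\omega^{k\to\tau},\,v}(\alpha_{k,i}).$$

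There are $g$ values of $\omega_k$ with $i\in\mathcal I_{\omega_k}$ and $m-g$ values of $w$. This gives $g(m-g)$ equations in the $(m-g)g$ unknown evaluations. Their matrix is a square submatrix of $C$, so the user can solve them.

Doing this for all $i$ and all choices of the other coordinates gives $m$ evaluations of every polynomial of $G^{k,r}$. Over its $K-n$ rounds, user $k$ recovers $G^k$.

*Privacy.* The queries are uniform for fixed demands. The transmissions use only (10) and the queries, so Lemma 1 applies. Without privacy, set $p_k=0$ and omit (11).

*Performance.* A file has $m^Qg(K-n)$ polynomial segments, and each round conveys $m^Q(m-g)$ of them. The multicast load is
$$\frac{K(m-g)}{g(K-n)}=\frac{1-\mu}{\mu}\cdot\frac K{K-n}.$$
Using the better of the two modes proves (4). ∎

## V. New Converse Bound for Arbitrary Cache Placement

In this section all entropies are conditioned on $P_{[Q]}$ and divided by $B$. Terms that vanish as $B\to\infty$ are omitted; there are finitely many of them.

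For a fixed active set and demand vector, let $X$ denote all queries and transmissions together, and write $R=R_K$. Then $X$ and the caches are functions of $F$, and
$$H(F)=N,\qquad H(Z_k)\le M,\qquad H(X)\le R,\qquad H(F_{d_k}\mid X,Z_k)=0.$$

**Lemma 2.** In a scheme with threshold $n$, we have $H(F\mid Z_{\mathcal S})=0$ for every set $\mathcal S$ of $n$ users.

*Proof.* Activate $\mathcal S$ and let all its members demand $F_j$. The queries and transmissions are functions of $(Z_{\mathcal S},P_{\mathcal S})$. By (1), so is $F_j$. This holds for every $j$. ∎

### A. Example of converse

Let $N=2$, $M=1$ and $K=4$, so that $n=2$. Users 1 and 2 demand $F_1$, and users 3 and 4 demand $F_2$. Put $h_j=H(F_j\mid X)$.

For $k\in\{1,2\}$, decodability gives
$$H(Z_k\mid X,F_1)=H(Z_k\mid X)-h_1\le1-h_1.$$
By Lemma 2,
$$2=H(Z_1,Z_2)\le H(X)+h_1+H(Z_1\mid X,F_1)+H(Z_2\mid X,F_1)\le R+2-h_1.$$
Thus $R\ge h_1$. The other pair of users gives $R\ge h_2$. Since $h_1+h_2\ge2-R$, we obtain $R\ge2/3$, which is (6).

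**Remark 4 (A high-level explanation).** Suppose that $n$ users with independent caches decode the same file. Given $X$, their caches all contain that file, so the broadcast has created about $n-1$ files' worth of dependence among them. A broadcast of size $R$ can create at most $R$.

The general proof has to deal with three further points.

- The caches may start with a dependence as large as $nM-N$. We spread it over $T$ broadcasts.
- The broadcast may itself contain the common file. We use $L$ sets of users with different demands, so that it cannot contain all of them.
- Giving every set a single file would require $K\gg n^2$. We give each set $u$ files, so that $K\gg n$ is enough.

As in [4] and [19], the argument combines several demand vectors and uses only Shannon-type inequalities. □

### B. Proof of Theorem 3

For a set $\mathcal S$ of $n$ users and any function $U$ of the library, define
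$$\Phi_{\mathcal S}(U)=\sum_{k\in\mathcal S}H(Z_k\mid U)-H(F\mid U).$$
Lemma 2 and the memory constraint give
$$\Phi_{\mathcal S}(U)\ge0,\qquad\Phi_{\mathcal S}(\emptyset)\le nM-N. \tag{13}$$

**Lemma 3.** Let $\mathcal S\subseteq\mathcal K$ have $n$ members. Let $\mathcal J$ be a set of file indices, each demanded by at least $a\ge1$ members of $\mathcal S$. Then, for every function $U$ of the library,
$$\Phi_{\mathcal S}(U,X,F_{\mathcal J})\le\Phi_{\mathcal S}(U)+R-(a-1)\,H(F_{\mathcal J}\mid U,X). \tag{14}$$

*Proof.* Since $X$ and $F_{\mathcal J}$ are functions of $F$,
$$\Phi_{\mathcal S}(U,X,F_{\mathcal J})-\Phi_{\mathcal S}(U)=H(X,F_{\mathcal J}\mid U)-\sum_{k\in\mathcal S}I(Z_k;X,F_{\mathcal J}\mid U).$$
Put $h_j=H(F_j\mid U,X)$. The first term on the right is at most $R+\sum_{j\in\mathcal J}h_j$.

If user $k$ demands $j\in\mathcal J$, then
$$I(Z_k;X,F_{\mathcal J}\mid U)\ge I(Z_k;F_j\mid U,X)=h_j,$$
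where the equality holds because $(X,Z_k)$ determines $F_j$. The terms of the other users are nonnegative.

The difference is therefore at most $R-(a-1)\sum_{j\in\mathcal J}h_j$. Finally, $\sum_{j\in\mathcal J}h_j\ge H(F_{\mathcal J}\mid U,X)$. ∎

*Choice of demands.* Fix an active set of size $K$, and choose disjoint subsets $\mathcal S_1,\dots,\mathcal S_L$ of it, each of size $n$. Choose disjoint sets $\mathcal J_{t,l}\subseteq[N]$ of size $u$, for $t\in[T]$ and $l\in[L]$. This is possible because $Ln\le K$ and $TLu\le N$.

In the $t$-th demand vector, every file in $\mathcal J_{t,l}$ is demanded by $a$ members of $\mathcal S_l$. This is possible because $au\le n$. All remaining demands are arbitrary.

Let $X^t$ be the resulting broadcast. Write $X^{\le t}=(X^1,\dots,X^t)$ and $W_{t,l}=F_{\mathcal J_{t,l}}$.

*One set of users.* Fix $l$. Apply Lemma 3 to $\mathcal S_l$ for $t=1,\dots,T$, with
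$$U=(X^{\le t-1},W_{1,l},\dots,W_{t-1,l}).$$
The values of $\Phi_{\mathcal S_l}$ telescope, and (13) gives
$$(a-1)\sum_{t=1}^TH\big(W_{t,l}\mid X^{\le t},W_{1,l},\dots,W_{t-1,l}\big)\le TR+nM-N.$$
Conditioning each term on all $T$ broadcasts and using the chain rule, we get
$$(a-1)\,H\big(W_{1,l},\dots,W_{T,l}\mid X^{\le T}\big)\le TR+nM-N. \tag{15}$$

*All sets of users.* The $W_{t,l}$ together consist of $TLu$ independent files, and $H(X^{\le T})\le TR$. Hence
$$\sum_{l=1}^LH\big(W_{1,l},\dots,W_{T,l}\mid X^{\le T}\big)\ge TLu-TR. \tag{16}$$
Summing (15) over $l$ and using (16) gives
$$(a-1)\,T\,(Lu-R)\le L\,(TR+nM-N).$$
Dividing by $LT$ and solving for $R$ proves (5). The choice $u=1$ and $L=N$, with $nM=N$, gives (6). ∎

## VI. Conclusions

A decentralized D2D network must be able to rebuild the library from any set of caches that is large enough to hold it. This requirement alone determines the optimal load to first order, over all codes, when $K\gg N/M\gg1$. Linear schemes attain that load while keeping the demands private against any coalition.

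Open problems include the exact load when $KM/N$ is bounded, the limiting load at the remaining cache fractions, and schemes with smaller files. The factor-$2$ gap for centralized placement also remains open.

## Appendix A: Proof of Theorem 4

From $n=\lceil N/M\rceil$ we have
$$\frac Nn\le M<\frac N{n-1},\qquad 0\le nM-N<M. \tag{17}$$

### A. Achievability

Use Scheme I with $b=\lceil1/\varepsilon\rceil$. It has memory $N/n\le M$ and threshold $n$, and $bn\le2n/\varepsilon\le K$.

By (17), $N/n\ge(1-1/n)M\ge(1-\varepsilon^2)M$. The denominator in (3) is therefore at least
$$(1-\varepsilon)(1-\varepsilon^2)(M+1)\ge\left(1-\tfrac87\varepsilon\right)(M+1).$$
For $\varepsilon\le1/7$ we have $(1-\frac87\varepsilon)^{-1}\le1+2\varepsilon$. This proves the upper bound in (7).

### B. Converse

Apply Theorem 3 with the following choices:
$$\nu=\min\{n,N\},\quad D_0=\min\{N,n/\varepsilon\},\quad u=\max\{1,\lfloor\varepsilon\nu\rfloor\},\quad L=\lfloor D_0/u\rfloor.$$
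Write $D=Lu$.

*The parameters are admissible.* We have $u\le\nu\le D_0\le N$. Thus $u\le n$, $L\ge1$ and $D\le N$. Also $D_0\le\nu/\varepsilon$ and $u\ge\varepsilon\nu/2$. Hence $L\le2/\varepsilon^2$, and so $Ln\le K$.

*Rounding.* We claim that
$$D\ge(1-\varepsilon)D_0. \tag{18}$$
If $\varepsilon\nu\ge1$, then $D\ge D_0-u\ge D_0-\varepsilon\nu\ge(1-\varepsilon)D_0$. If $\varepsilon\nu<1$, then $\nu=N$, because $\varepsilon n\ge1$. In that case $u=1$ and $D=D_0=N$.

*The numerator of (5).* Since $\varepsilon n\ge1$, we have $u\le\varepsilon n$. Therefore
$$(a-1)u\ge n-2u\ge(1-2\varepsilon)n.$$
Next, $T\ge N/(2D)$ and $D\le n/\varepsilon$. By (17) and $n\ge\varepsilon^{-2}\ge49$,
$$\frac{nM-N}{T}\le\frac{2D}{n-1}\le\frac{2n}{\varepsilon(n-1)}\le\frac3\varepsilon\le3\varepsilon n.$$
The numerator is thus at least $(1-5\varepsilon)n$.

*The denominator of (5).* We have $(a-1)/L\le n/D$ and $n/D_0\le n/N+\varepsilon$. By (18),
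$$1+\frac{a-1}L\le\frac{1+n/N+\varepsilon}{1-\varepsilon}\le\frac{1+\varepsilon}{1-\varepsilon}\left(1+\frac nN\right).$$

Combining these estimates and using $N/n\le M$,
$$R^\star_K\ge(1-5\varepsilon)(1-2\varepsilon)\,\frac{N}{1+N/n}\ge(1-7\varepsilon)\,\frac N{M+1}.\qquad∎$$

## Appendix B: Proof of Theorem 5

As $N\to\infty$, the ratio $N/M$ increases to $1/\mu$. Hence $\lceil N/M\rceil=n:=\lceil1/\mu\rceil$ for all large $N$.

### A. Achievability

Scheme II has threshold $n$ and memory $\mu N+1-\mu\le M$. Letting $K\to\infty$ in (4) gives $\overline R\le(1-\mu)/\mu$.

### B. Converse when $\mu=1/n$

Apply Theorem 3 with $u=1$ and $L=\lfloor K/n\rfloor$. Here $nM-N=ny$ is constant, while $T=\lfloor N/L\rfloor\to\infty$. Thus
$$\liminf_{N\to\infty}R^\star_K\ge\frac{(n-1)L}{L+n-1}.$$
As $K\to\infty$, the right side tends to $n-1=(1-\mu)/\mu$.

### C. Converse when $\mu\ge1/2$

We use the following part of [4, Theorem 4]. Let $j$ be an integer with $\max\{1,K-N+1\}\le j\le K-1$, and put
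$$\alpha=\left\lfloor\frac{N-1}{K-j}\right\rfloor,\qquad\beta=N-\alpha(K-j).$$
If $\beta+\alpha(K-2j-1)/2\le0$, then every shared-link scheme with $K$ users satisfies
$$R\ge\frac{2K-j+1}{j+1}-\frac{K(K+1)}{j(j+1)}\cdot\frac MN. \tag{19}$$

This bound also holds in our model. For each value of $P_{[Q]}$, a server can produce all the D2D transmissions. Since (19) is linear in $(M,R)$, it can be averaged over $P_{[Q]}$.

Take $j=\lceil\mu K\rceil$, which is at most $K-1$ for large $K$. Then $K-2j-1\le-1$ and $\beta\le K-j$, so the condition holds for all large $N$. Letting $N\to\infty$ and then $K\to\infty$ in (19) gives
$$\underline R\ge\frac2\mu-1-\frac1\mu=\frac{1-\mu}\mu.$$

### D. Converse for the remaining values of $\mu$

If $\sqrt\mu>1/7$, the claimed lower bound is negative. Otherwise apply Theorem 4 with $\varepsilon=\sqrt\mu$, which is allowed because $n\ge1/\mu$. Since $N/(M+1)\to1/\mu$, we obtain $\underline R\ge(1-7\sqrt\mu)/\mu$. ∎

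## References

[1] M. A. Maddah-Ali and U. Niesen, "Fundamental limits of caching," *IEEE Trans. Inf. Theory*, 2014.

[2] Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, "The exact rate-memory tradeoff for caching with uncoded prefetching," *IEEE Trans. Inf. Theory*, 2018.

[3] K. Wan, D. Tuninetti, and P. Piantanida, "An index coding approach to caching with uncoded cache placement," *IEEE Trans. Inf. Theory*, 2020.

[4] Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, "Characterizing the rate-memory tradeoff in cache networks within a factor of 2," *IEEE Trans. Inf. Theory*, 2019.

[5] M. Ji, G. Caire, and A. F. Molisch, "Fundamental limits of caching in wireless D2D networks," *IEEE Trans. Inf. Theory*, 2016.

[6] Ç. Yapar, K. Wan, R. F. Schaefer, and G. Caire, "On the optimality of D2D coded caching with uncoded cache placement and one-shot delivery," *IEEE Trans. Commun.*, 2019.

[7] K. Wan and G. Caire, "On coded caching with private demands," arXiv:1908.10821.

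[8] C. Gurjarpadhye, J. Ravi, S. Kamath, B. K. Dey, and N. Karamchandani, "Fundamental limits of demand-private coded caching," arXiv:2101.07127.

[9] Q. Yan and D. Tuninetti, "Fundamental limits of caching for demand privacy against colluding users," *IEEE J. Sel. Areas Inf. Theory*, 2021.

[10] K. Wan, H. Sun, M. Ji, D. Tuninetti, and G. Caire, "On the fundamental limits of device-to-device private caching under uncoded cache placement and user collusion," arXiv:1912.09985.

[11] M. A. Maddah-Ali and U. Niesen, "Decentralized coded caching attains order-optimal memory-rate tradeoff," *IEEE/ACM Trans. Netw.*, 2015.

[12] Y.-P. Wei and S. Ulukus, "Novel decentralized coded caching through coded prefetching," arXiv:1806.09619.

[13] Y. Ma and D. Tuninetti, "On coded caching systems with offline users," in *Proc. IEEE ISIT*, 2022.

[14] D. Tuninetti, "Hotplug coded caching: Uncoded versus row-wise coded placements," arXiv:2611.03045.

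[15] D. Tuninetti, "Hotplug coded caching: Embedding the YMA and interference elimination schemes via Reed–Muller codes," arXiv:2611.05772.

[16] Q. Lu, N. Liu, and W. Kang, "On the optimal memory-rate tradeoff of demand-private coded caching," preprint, 2025.

[17] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the $K$-user interference channel," *IEEE Trans. Inf. Theory*, 2008.

[18] I. Tamo, Z. Wang, and J. Bruck, "Zigzag codes: MDS array codes with optimal rebuilding," *IEEE Trans. Inf. Theory*, 2013.

[19] H. Ghasemi and A. Ramamoorthy, "Improved lower bounds for coded caching," *IEEE Trans. Inf. Theory*, 2017.
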